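\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\St}{P^{2}\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SO}{(\Ss,\OO)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dN}{\mathcal{N}_{d}}
\newcommand{\Q}{\mathcal{Q}}
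\newcommand{\Qt}{\mathcal{Q}_{t}}
\newcommand{\TG}{\mathrm{DbGpd}_{t}}
\newcommand{\Cat}{\text{-}\mathrm{Cat}}
\newcommand{\hpi}{\hat{\pi}_{1}}
\newcommand{\os}{\operatorname{or}^{\ast}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tr}{^{\mathrm{tr}}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Two-track categories and $2$-types: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Double groupoids, $2$-types, track categories, simplicially
enriched categories, Baues-Wirsching cohomology}

\begin{abstract}
We give a short proof of the theorem of Blanc and Paoli that two-typical
double groupoids model $2$-types, and that two-track categories model
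categories enriched in $2$-types. It rests on two levelwise weak
equivalences, one horn-filling argument, and one explicit homotopy. We
also give a short proof of their comparison between the Baues-Wirsching
cohomology and the $\SO$-cohomology of a track category, and correct it
in the lowest degree.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BP}, Blanc and Paoli introduced an algebraic model for the second
Postnikov section of a simplicially enriched category. One dimension lower
such a model is classical: replacing each mapping space by its fundamental
groupoid yields a \emph{track category}. In dimension two they replace a
Kan complex $X$ by a double groupoid $\Q X$, constructed from the ordinal
sum, and they single out a class of double groupoids called
\emph{two-typical}. A category enriched in these is a \emph{two-track
category}.

Their main theorem says that this construction and the diagonal nerve $\dN$
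induce inverse equivalences between the homotopy categories of $2$-types
and of two-typical double groupoids \cite[Theorem 3.6]{BP}, and likewise
for categories enriched in each \cite[Corollary 4.3]{BP}. We prove both
statements (Theorem \ref{tmain} and Corollary \ref{cmain}), using only the
textbook facts listed in \S\ref{snot}.

\begin{mysubsection}{The proof}\label{sproof}
There are three steps.
\begin{enumerate}
\item The double groupoid $\Q X$ is obtained from a bisimplicial set by
taking fundamental groupoids of the rows, and then of the columns. If $X$
is a $2$-type, then every simplicial set whose fundamental groupoid is
taken is already a $1$-type. So neither operation changes the homotopy
type.
\item A horn in $\dN G$ is filled by filling a sequence of bisimplicial
horns in $G$. Above dimension two no choices are involved. Thus one
argument shows both that $\dN G$ is a Kan complex and that it is a
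$2$-type.
\item Taking front and back faces defines a natural map $\Q\dN G\to G$. A
homotopy given by a single formula shows that it is a weak equivalence.
\end{enumerate}

The statement needs one clarification. In \cite[\S 2.14]{BP} a $2$-type is
replaced by a Kan complex before $\Q$ is applied. The replacement cannot be
arbitrary, since $\Q X$ may fail to be symmetric (Example \ref{egsym}). We
use the singular complex.
\end{mysubsection}

\begin{mysubsection}{Earlier work}\label{searlier}
The proof in \cite{BP} constructs the compositions in $\Q X$ by hand
(Appendix A there). It shows that $\dN G$ is a $2$-type by means of
Tamsamani's weak $2$-groupoids, and compares $X$ with $\dN\Q X$ through a
result on diagonal $n$-equivalences, proved with Postnikov towers
(Appendix B). None of this is needed here. That proof ends by noting that
$G$ and $\Q\dN G$ have weakly equivalent nerves. Step (c) provides the
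natural comparison among two-typical double groupoids which an equivalence
of localizations requires.

The closest result is that of Cegarra, Heredia and Remedios \cite{CHR}, who
prove the analogous equivalence for double groupoids with a filling
condition, and show on the way that $\dN G$ is a Kan complex and a
$2$-type. They build the reflection into double groupoids from bihomotopy
classes of bisimplices, develop algebraic homotopy groups, and use the
theorem of \cite{CR} that the map $\diag\to\overline{W}$ to the Artin-Mazur
codiagonal is a weak equivalence. We avoid all three, although the front
and back face map of step (c) is the adjoint of that map. The sequel
\cite{BP2} treats $n$-types for all $n$; it obtains a faithful embedding
for $n$-fold groupoids, and an equivalence for a pseudo version of them.

Several of our ingredients are known. Brown and Janelidze obtained a double
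groupoid by applying the fundamental groupoid to the kernel pair of a
fibration (see \cite[\S 1]{BJ}), and a description of $\Q X$ of this kind
appears in \cite[\S 4]{BP2}. Jardine \cite{J} showed that filling
bisimplicial horns suffices to fill diagonal ones, and Mehta and Tang
\cite{MT} proved the analogue of step (b) for $\overline{W}$. The
simplification comes from using the levelwise equivalences in (a), the
uniqueness in (b), and the homotopy in (c) in place of the machinery above.
\end{mysubsection}

\begin{mysubsection}{Cohomology}\label{scoh}
The second half of \cite{BP} identifies the Baues-Wirsching cohomology of a
track category with its $\SO$-cohomology \cite[Theorem 7.21]{BP}, extending
the case of ordinary categories treated in \cite{BB}. The proof there uses
cubical models for a resolution and for Eilenberg-Mac~Lane objects. We give
a proof by double complexes (Theorem \ref{tcoh}). It shows that the
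isomorphism $H^{n}_{\BW}\cong H^{n-1}_{\SO}$ holds for $n\geq 2$, while for
$n=1$, where it is also asserted in \cite{BP}, it must be replaced by an
exact sequence.

The idea of comparing $\SO$-cohomology with Hochschild-Mitchell cohomology
goes back to Dwyer and Kan \cite{DK2}; see \cite{HNP} for a spectral
version. We pass from the bar complex to the complex of \cite{BP} by means
of the $2$-nerve of Lack and Paoli \cite{LP}.
\end{mysubsection}

\begin{mysubsection}{Notation and conventions}\label{snot}
Let $\Ss$ be the category of simplicial sets. An \emph{$n$-type} is a
simplicial set whose homotopy groups vanish above dimension $n$ at every
base point, and $\St\subset\Ss$ is the full subcategory of $2$-types. A
bisimplicial set $W$ has \emph{rows} $W_{\ast q}$ and \emph{columns}
$W_{p\ast}$. For $X,Y\in\Ss$ we set $(X\boxtimes Y)_{pq}:=X_{p}\times Y_{q}$.

We identify a groupoid with its nerve, in which horns of dimension $\geq 2$
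have unique fillers. A functor between groupoids is a Kan fibration exactly
when arrows can be lifted with prescribed source. The fundamental groupoid
functor $\hpi$ is left adjoint to the inclusion of groupoids in $\Ss$, and
preserves finite products. The unit $Y\to\hpi Y$ is bijective on vertices,
and is a weak equivalence if $Y$ is a $1$-type. We also use the following
facts.
\begin{enumerate}
\item[(F1)] A map of bisimplicial sets which is a weak equivalence on each
row, or on each column, induces a weak equivalence of diagonals
\cite[IV, \S 1]{GJ}.
\item[(F2)] An objectwise weak equivalence between two diagrams
$A\to C\leftarrow B$ in $\Ss$, in both of which $A\to C$ is a fibration,
induces a weak equivalence of pullbacks \cite[Proposition 13.3.9]{H}.
\item[(F3)] The functor $RX:=\Sing|X|$ preserves finite products and takes
values in Kan complexes, and $X\to RX$ is a natural weak equivalence
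\cite[Chapter I]{GJ}.
\end{enumerate}
\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{cQ} carries out step (a), and Section \ref{cN} steps (b) and
(c). The main theorem follows in Section \ref{cM}. Sections \ref{cBW} and
\ref{cSO} deal with cohomology, and are independent of the first three.
\end{mysubsection}

%
\section{The double groupoid of a $2$-type}\label{cQ}

We begin with the definitions of \cite[\S 2]{BP}, in bisimplicial form.

\begin{defn}\label{ddg}
A \emph{double groupoid} is a groupoid internal to groupoids. We identify
it with its double nerve, so that double groupoids are the bisimplicial
sets $G$ all of whose rows and columns are groupoids. The \emph{diagonal
nerve} is $\dN G:=\diag G$, and a map $f$ of double groupoids is a
\emph{weak equivalence} if $\dN f$ is one. We say that $G$
\begin{enumerate}
\item satisfies the \emph{filling condition} if both face maps
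$G_{1\ast}\to G_{0\ast}$ are fibrations;
\item is \emph{weakly globular} if, in addition, $G_{0\ast}$ is a $0$-type;
\item is \emph{symmetric} if $G_{0\ast}\cong G_{\ast 0}$ and
$G_{1\ast}\cong G_{\ast 1}$.
\end{enumerate}
It is \emph{two-typical} if it is weakly globular and symmetric. The full
subcategory $\TG$ of two-typical double groupoids is closed under finite
products.
\end{defn}

\begin{defn}\label{dQ}
Write $[p]\star[q]=[p+1+q]$ for the ordinal sum, and $\lambda$ and $\rho$
for the inclusions of its first and second summands. For $X\in\Ss$, let
$\os X$ be the bisimplicial set $(\os X)_{pq}:=X([p]\star[q])$. We denote by
$\eta:\os X\to\Q X$ the universal map from $\os X$ to a double groupoid.
\end{defn}

The row $(\os X)_{\ast q}$ is augmented over the set $X_{q}$ by
$\rho^{\ast}$, and has an extra degeneracy
$s_{p+1}:X_{p+1+q}\to X_{p+2+q}$. So this augmentation is a weak
equivalence, and by (F1) we obtain a natural weak equivalence
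\begin{equation}\label{eqbeta}
\beta:=\rho^{\ast}:\ \diag\os X\ \longrightarrow\ X .
\end{equation}
In the same way, the column $PX:=(\os X)_{0\ast}$ is augmented over $X_{0}$
with extra degeneracy $s_{0}$, so it is a $0$-type. If $X$ is a Kan complex
then $\rho^{\ast}:PX\to X$ is a fibration, because a lifting problem for
$\Lambda^{q}_{j}\subset\Delta^{q}$ is the same as a horn
$\Lambda^{q+1}_{j+1}\to X$.

\begin{lemma}\label{lpb}
Let $A\to C\leftarrow B$ be maps of Kan complexes which are $1$-types, with
$A\to C$ a fibration. Then $\hpi A\to\hpi C$ is a fibration, and
$\hpi(A\times_{C}B)\to\hpi A\times_{\hpi C}\hpi B$ is an isomorphism.
\end{lemma}

\begin{proof}
Every arrow of $\hpi C$ is represented by an edge, and edges lift to $A$.
This gives the first claim. By (F2), the map
$A\times_{C}B\to\hpi A\times_{\hpi C}\hpi B$ is then a weak equivalence. So
the functor in question is an equivalence of groupoids, and it is bijective
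on objects.
\end{proof}

\begin{prop}\label{pQ}
If $X$ is a Kan complex and a $2$-type, then $\Q X$ is weakly globular and
$\diag\eta:\diag\os X\to\dN\Q X$ is a weak equivalence. On such complexes
$\Q$ preserves finite products and weak equivalences.
\end{prop}

\begin{proof}
Let $C$ be obtained by applying $\hpi$ to each row of $\os X$. The $q$-th
row is a $0$-type with vertex set $(PX)_{q}$ and set of components $X_{q}$.
Hence $\os X\to C$ is a weak equivalence on each row, and $C_{\ast q}$ is
the equivalence relation defined by $(PX)_{q}\to X_{q}$. In other words,
$C$ is the kernel pair of $PX\to X$, a groupoid internal to $\Ss$:
\[
C_{p\ast}\ =\ PX\times_{X}\dots\times_{X}PX\qquad(p+1\text{ factors}).
\]
Since $PX$ is a $0$-type and $X$ is a $2$-type, the long exact homotopy
sequence shows that the fibres of $PX\to X$ are $1$-types. The face maps
$C_{p\ast}\to C_{p-1,\ast}$ are pullbacks of this fibration. By induction,
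each $C_{p\ast}$ is therefore a Kan complex and a $1$-type.

Now let $G$ be obtained by applying $\hpi$ to each column of $C$, so that
$C\to G$ is a weak equivalence on each column. By Lemma \ref{lpb}, $\hpi$
preserves the pullbacks $C_{p\ast}=C_{1\ast}\times_{C_{0\ast}}C_{p-1,\ast}$.
It thus takes the internal groupoid $C$ to an internal groupoid, so $G$ is
a double groupoid. The same lemma gives the filling condition, and
$G_{0\ast}=\hpi PX$ is a $0$-type.

By the universal property of $\hpi$, a map from $\os X$ to a double
groupoid factors uniquely through $C$, and then uniquely through $G$. Hence
$G=\Q X$, and $\diag\eta$ is a weak equivalence by (F1). Finite products
are preserved by $\os$ and $\hpi$, and so by $\Q$. Weak equivalences are
preserved because $\beta$ and $\diag\eta$ are natural weak equivalences.
\end{proof}

%
\section{The diagonal nerve of a double groupoid}\label{cN}

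We now go in the other direction. Only the filling condition is needed.

\begin{prop}\label{pN}
If a double groupoid $G$ satisfies the filling condition, then every horn
$\Lambda^{n}_{k}\to\dN G$ has a filler, which is unique if $n\geq 3$. In
particular, $\dN G$ is a Kan complex and a $2$-type.
\end{prop}

\begin{proof}
For $k\in I\subseteq[n]$, let $\Delta^{I}$ be the face of $\Delta^{n}$
spanned by $I$. Let $\Lambda^{I}\subset\Delta^{I}$ be its horn at $k$,
consisting of the simplices which miss some vertex in $I\setminus\{k\}$;
thus $\Lambda^{\{k\}}=\emptyset$. A horn $\Lambda^{n}_{k}\to\dN G$ is the
same as a map to $G$ from
\[
L\ :=\ \bigcup_{i\neq k}\
\Delta^{[n]\setminus\{i\}}\boxtimes\Delta^{[n]\setminus\{i\}} ,
\]
and a filler is an extension of this map to $\Delta^{n}\boxtimes\Delta^{n}$.

Define the \emph{support} of a bisimplex $(a,b)$ of
$\Delta^{n}\boxtimes\Delta^{n}$ to be the pair
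$(I,J)=(\operatorname{Im}a\cup\{k\},\ \operatorname{Im}b\cup\{k\})$. The
bisimplex lies outside $L$ exactly when $I\cup J=[n]$. Adjoin to $L$ the
subobjects $\Delta^{I}\boxtimes\Delta^{J}$ for these pairs, one at a time,
in order of increasing $|I|+|J|$. At each step, the part of
$\Delta^{I}\boxtimes\Delta^{J}$ already present consists of the bisimplices
of strictly smaller support. So we must extend a map to $G$ along
\[
(\Lambda^{I}\boxtimes\Delta^{J})\cup(\Delta^{I}\boxtimes\Lambda^{J})
\ \subset\ \Delta^{I}\boxtimes\Delta^{J}.
\]

Put $p=|I|-1$ and $q=|J|-1$, so that $p+q\geq n\geq 1$. If $p\geq 2$, the
extension exists and is unique: the rows of $G$ are groupoids, so for every
$Y\in\Ss$ the maps $\Delta^{I}\boxtimes Y\to G$ correspond bijectively to
the maps $\Lambda^{I}\boxtimes Y\to G$. The same holds if $q\geq 2$, using
the columns. If $(p,q)$ is $(1,0)$ or $(0,1)$, an identity arrow gives an
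extension. If $(p,q)=(1,1)$, we must lift an arrow with one prescribed end
along a face map $G_{1\ast}\to G_{0\ast}$, and the filling condition allows
this.

For $n\geq 3$ the last three cases do not occur, so the filler is unique.
An $n$-simplex whose boundary is constant at a vertex is then itself
constant, since it fills the same horn as the constant simplex. Thus
$\pi_{n}\dN G=0$.
\end{proof}

\begin{prop}\label{peps}
For double groupoids $G$ satisfying the filling condition there is a
natural weak equivalence $\varepsilon:\Q\dN G\to G$.
\end{prop}

\begin{proof}
Let $X:=\dN G$. The maps
\[
\alpha:=(\lambda,\rho)^{\ast}:\ (\os X)_{pq}=G_{p+1+q,\,p+1+q}\
\longrightarrow\ G_{pq}
\]
form a natural bisimplicial map $\os X\to G$, so $\alpha=\varepsilon\eta$
for a unique $\varepsilon$. By Propositions \ref{pN} and \ref{pQ},
$\diag\eta$ is a weak equivalence. It therefore suffices to show that
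$\diag\alpha$ is homotopic to the weak equivalence $\beta$ of
\eqref{eqbeta}.

In dimension $n$ these two maps $G_{2n+1,2n+1}\to G_{nn}$ are
$(\lambda,\rho)^{\ast}$ and $(\rho,\rho)^{\ast}$. For an $n$-simplex
$t:[n]\to[1]$ of $\Delta^{1}$, define an order-preserving map
\[
h_{t}:[n]\to[n]\star[n],\qquad h_{t}(i):=i+(n+1)\,t(i).
\]
Then $h_{t}\theta=(\theta\star\theta)h_{t\theta}$ for every
$\theta:[m]\to[n]$, and the two constant maps $t$ give $\lambda$ and
$\rho$. So $(x,t)\mapsto(h_{t},\rho)^{\ast}x$ is the required homotopy.
\end{proof}

%
\section{Two-track categories and $2$-types}\label{cM}

It remains to take care of symmetry. Let $X\op$ denote the simplicial set
$X$ with the order of the vertices of each simplex reversed, and call $X$
\emph{reversible} if $X\cong X\op$.

\begin{lemma}\label{lsym}
For any simplicial set $Y$ and any double groupoid $G$, both $RY$ and
$\dN G$ are reversible. If $X$ is reversible, then $\Q X$ is isomorphic to
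its transpose, and so is symmetric.
\end{lemma}

\begin{proof}
For $RY$, reverse the barycentric coordinates. For a bisimplicial set $W$,
let $W\op$ be its reversal in both directions and $W\tr$ its transpose.
Inversion is a natural isomorphism from a groupoid to its opposite.
Applying it to the rows and then to the columns gives $G\cong G\op$, so
$\dN G$ is reversible.

Reversing an ordinal sum reverses and interchanges the summands, so
$\os(X\op)\cong((\os X)\op)\tr$. The involution $W\mapsto(W\op)\tr$
preserves double groupoids, and hence also universal maps to them. Thus
\[
\Q X\ \cong\ \Q(X\op)\ \cong\ ((\Q X)\op)\tr\ \cong\ (\Q X)\tr.\qedhere
\]
\end{proof}

For a $2$-type $X$ we set $\Qt X:=\Q RX$.

\begin{thm}\label{tmain}
The functors $\Qt:\St\to\TG$ and $\dN:\TG\to\St$ preserve weak
equivalences, and induce mutually inverse equivalences between the
localizations of these categories at the weak equivalences.
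\end{thm}

\begin{proof}
By Proposition \ref{pQ} and Lemma \ref{lsym}, $\Qt$ takes values in $\TG$
and preserves weak equivalences. By Proposition \ref{pN}, $\dN$ takes
values in $\St$, and it preserves weak equivalences by definition. For
$X\in\St$ and $G\in\TG$ we have natural maps
\begin{equation}\label{eqzig}
\begin{gathered}
X\ \longrightarrow\ RX\ \xleftarrow{\ \beta\ }\ \diag\os RX\
\xrightarrow{\ \diag\eta\ }\ \dN\Qt X,\\
G\ \xleftarrow{\ \varepsilon\ }\ \Q\dN G\ \longrightarrow\
\Q R\,\dN G=\Qt\dN G .
\end{gathered}
\end{equation}
All of them are weak equivalences, by (F3), \eqref{eqbeta}, and
Propositions \ref{pQ}, \ref{pN} and \ref{peps}. The first line thus lies in
$\St$. The second lies in $\TG$, because $\dN G$ is a reversible Kan
complex and a $2$-type. After localization the two lines become natural
isomorphisms $\Id\cong\dN\Qt$ and $\Id\cong\Qt\dN$.
\end{proof}

If $\mathcal{V}$ has finite products and $\OO$ is a set, let
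$(\mathcal{V},\OO)\Cat$ be the category of $\mathcal{V}$-enriched
categories with object set $\OO$, and of enriched functors which fix the
objects. Weak equivalences are defined on each mapping object. A
\emph{two-track category} is an object of $(\TG,\OO)\Cat$.

\begin{cor}\label{cmain}
Applying $\Qt$ and $\dN$ to mapping objects induces mutually inverse
equivalences between the localizations of $(\St,\OO)\Cat$ and
$(\TG,\OO)\Cat$.
\end{cor}

\begin{proof}
Every functor in \eqref{eqzig} preserves finite products, and a natural
transformation between such functors is automatically compatible with
products. So \eqref{eqzig} may be applied to each mapping object of an
enriched category, yielding natural zigzags of weak equivalences of
enriched categories.
\end{proof}

\begin{remark}\label{rvar}
The proof uses no property of the given $G$ except the filling condition.
So both results remain true if $\TG$ is replaced by the category of all
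weakly globular double groupoids, or by that of all double groupoids with
the filling condition, as in \cite{CHR}. They also remain true if
``symmetric'' is strengthened to $G\cong G\tr$.

If the $2$-type $X$ is already a Kan complex, then $\Q X\to\Qt X$ is a
natural weak equivalence of weakly globular double groupoids. In this case
the only purpose of $R$ is to ensure symmetry. Contrary to
\cite[Proposition 2.23]{BP}, symmetry is not automatic:
\end{remark}

\begin{example}\label{egsym}
Take a reflexive graph on two vertices $a$ and $b$, with one edge from $a$
to each vertex and two edges from $b$ to each vertex (degenerate edges
included). Its $1$-coskeleton $X$ is a contractible Kan complex, since
every map $\partial\Delta^{n}\to X$ extends to $\Delta^{n}$. By the proof
of Proposition \ref{pQ}, $(\Q X)_{0\ast}$ and $(\Q X)_{\ast 0}$ are the
equivalence relations ``same source'' and ``same target'' on $X_{1}$. The
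classes have sizes $2,4$ in the first case and $3,3$ in the second, so
$\Q X$ is not symmetric.
\end{example}

%
\section{Cohomology of track categories}\label{cBW}

Fix a \emph{track category} $\D$, that is, a category enriched in
groupoids, with object set $\OO$. The arrows of the groupoids $\D(a,b)$ are
called \emph{tracks}. Since groupoids are identified with their nerves,
$\D$ is an object of $\SO\Cat$. From now on we write composites in
diagrammatic order.

\begin{defn}\label{dns}
A \emph{natural system} $\K$ on $\D$ consists of a functor $f\mapsto K_{f}$
from each $\D(a,b)$ to abelian groups, together with homomorphisms
\[
K_{f}\times K_{g}\to K_{fg},\qquad(u,v)\mapsto ug+fv,
\]
which are associative, unital, and natural in
$(f,g)\in\D(a,b)\times\D(b,c)$. These are the coefficients of
\cite[Definition 5.4]{BP}, also described there as modules over $\D$.
\end{defn}

A \emph{coefficient system} on a simplicial set $Y$ consists of an abelian
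group $K_{y}$ for each simplex $y$, and of homomorphisms
$K_{\theta^{\ast}y}\to K_{y}$ depending functorially on the simplicial
operator $\theta$. It determines a cosimplicial abelian group, and so a
cochain complex, $C^{n}(Y):=\prod_{y\in Y_{n}}K_{y}$. For a bisimplicial
set we obtain a double complex in the same way. A local system is a special
case, with $K_{y}$ its value at the initial vertex of $y$.

\begin{defn}\label{dbw}
A $p$-simplex $\sigma$ of the \emph{Street nerve} $\N\D$ consists of
objects $a_{0},\dots,a_{p}$, maps $\sigma_{ij}:a_{i}\to a_{j}$ for
$i\leq j$, and tracks $\sigma_{ijk}:\sigma_{ij}\sigma_{jk}\Ra\sigma_{ik}$
for $i\leq j\leq k$. Here $\sigma_{ii}$, $\sigma_{iij}$ and $\sigma_{ijj}$
are identities, and the two composite tracks
$\sigma_{ij}\sigma_{jk}\sigma_{kl}\Ra\sigma_{il}$ must agree. By general
associativity there is then a \emph{canonical track}
$\sigma_{i_{0}i_{1}}\cdots\sigma_{i_{r-1}i_{r}}\Ra\sigma_{i_{0}i_{r}}$
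whenever $i_{0}\leq\dots\leq i_{r}$.

A natural system gives a coefficient system on $\N\D$, with
$K_{\sigma}:=K_{\sigma_{0p}}$. An operator $\theta:[m]\to[p]$ with
$\theta(0)=i$ and $\theta(m)=j$ acts by
\begin{equation}\label{eqcoef}
K_{\sigma_{ij}}\to K_{\sigma_{0p}},\qquad
u\mapsto\xi_{\ast}(\sigma_{0i}\,u\,\sigma_{jp}),
\end{equation}
where $\xi:\sigma_{0i}\sigma_{ij}\sigma_{jp}\Ra\sigma_{0p}$ is the
canonical track. The complex $C^{\ast}(\N\D)$ is that of
\cite[\S 6.10]{BP}, and its cohomology is the \emph{Baues-Wirsching
cohomology} $H^{\ast}_{\BW}(\D;\K)$.
\end{defn}

Now let $X\to\D$ be a map in $\SO\Cat$, and view $X$ as a simplicial object
$q\mapsto X_{q}$ in categories. Let $NX$ be the bisimplicial set whose
$q$-th row is the nerve of $X_{q}$. Its columns are
\[
(NX)_{p\ast}\ =\ \coprod_{a_{0},\dots,a_{p}}
X(a_{0},a_{1})\times\dots\times X(a_{p-1},a_{p}).
\]
For a simplex $x$ of $X(a,b)$ whose initial vertex maps to $f\in\D(a,b)$,
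we write $K_{x}:=K_{f}$, $xv:=fv$ and $ux:=uf$. The groups
$K_{x_{1}\cdots x_{p}}$ form a coefficient system on $NX$, which is a local
system on each column. On each row the coboundary is the usual one:
\begin{equation}\label{eqcob}
\begin{split}
(\delta b)(x_{1},\dots,x_{p})=x_{1}\,b(x_{2},\dots,x_{p})
&+\sum_{i=1}^{p-1}(-1)^{i}\,b(x_{1},\dots,x_{i}x_{i+1},\dots,x_{p})\\
&+(-1)^{p}\,b(x_{1},\dots,x_{p-1})\,x_{p}.
\end{split}
\end{equation}

\begin{prop}\label{pbar}
If $X\to\D$ is a weak equivalence, there is a natural isomorphism
$H^{\ast}_{\BW}(\D;\K)\cong H^{\ast}(\Tot C^{\ast\ast}(NX))$.
\end{prop}

\begin{proof}
We use the $2$-nerve $B$ of $\D$, and recall from \cite{LP} the two
properties of it that we need. The column $B_{p\ast}$ is a groupoid whose
objects are the $p$-simplices of $\N\D$. An arrow $\sigma\to\sigma'$,
between simplices with the same objects, is a family of tracks
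$\varphi_{ij}:\sigma_{ij}\Ra\sigma'_{ij}$ with $\varphi_{ii}=\Id$, such
that the two composite tracks $\sigma_{ij}\sigma_{jk}\Ra\sigma'_{ik}$
agree. The maps \eqref{eqcoef} are natural with respect to such arrows. So
the local systems $\sigma\mapsto K_{\sigma_{0p}}$ on the columns assemble
into a coefficient system on $B$. There are bisimplicial maps
\[
NX\ \xrightarrow{\ \mu\ }\ B\ \xleftarrow{\ \nu\ }\ \N\D ,
\]
along which this system pulls back to the given ones. Here $\N\D$ is
regarded as constant in $q$, and $\nu$ is the inclusion of the objects. The
map $\mu$ is the composite of $NX\to N\D$ with the map $N\D\to B$ which
sends $(f_{1},\dots,f_{p})$ to the \emph{strict} simplex with edges
$f_{i+1}\cdots f_{j}$ and identity tracks. It suffices to show that $\mu$
induces a cohomology isomorphism on each column, and $\nu$ on each row.

An arrow $\varphi$ from the strict simplex on $(f_{1},\dots,f_{p})$ to a
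simplex $\sigma$ is the same as a family of tracks
$f_{i}\Ra\sigma_{i-1,i}$: each $\varphi_{ij}$ is their horizontal composite
followed by the canonical track. Hence $(N\D)_{p\ast}\to B_{p\ast}$ is
fully faithful and essentially surjective. So $\mu$ is a weak equivalence
on each column, and induces an isomorphism in cohomology with local
coefficients.

Since tracks are invertible, any family of tracks $\varphi_{ij}$ out of the
$\sigma_{ij}$, for $i<j$, defines a unique arrow out of $\sigma$: the
tracks $\sigma'_{ijk}$ of its target are obtained by conjugating the
$\sigma_{ijk}$. An element of $B_{pq}$ is therefore a pair
$(\sigma,\gamma)$, where $\gamma_{ij}$ is, for each $i<j$, an arbitrary
string of $q$ tracks starting at $\sigma_{ij}$. Given $t:[p]\to[1]$,
replace $\gamma_{ij}$ by a string of identities whenever $t(j)=1$. This
defines a simplicial homotopy $B_{\ast q}\times\Delta^{1}\to B_{\ast q}$
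from the identity to the retraction $(\sigma,\gamma)\mapsto\sigma$ onto
$\N\D$. The homotopy does not change $\sigma$, and the coefficient system
on the row depends only on $\sigma$. It thus induces a cochain homotopy, so
$\nu^{\ast}$ is a cochain homotopy equivalence on each row.
\end{proof}

%
\section{Comparison with $\SO$-cohomology}\label{cSO}

By \cite[\S\S 2 and 7]{DK}, $\SO\Cat$ is a model category whose fibrations
and weak equivalences are defined on each mapping space, and it has a
functorial cofibrant replacement $X\to\D$ in which each $X_{q}$ is a free
category. We fix this $X$.

\begin{defn}\label{dso}
The twisted Eilenberg-Mac~Lane object $E=E_{\D}(\K,m)$ has the following
standard model. A $q$-simplex of $E(a,b)$ is a pair $(x,z)$, where $x$ is a
$q$-simplex of $\D(a,b)$ and $z$ is a normalized $m$-cocycle on
$\Delta^{q}$ with coefficients in $x^{\ast}\K$. Composition is given by
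$(x,z)(y,w)=(xy,\,zy+xw)$. The projection $E\to\D$ is a fibration, with
fibre $K(K_{f},m)$ over $f$. The \emph{$\SO$-cohomology} group
$H^{m}_{\SO}(\D;\K)$ is the group of homotopy classes of maps $X\to E$ over
$\D$ (see \cite{DKS} and \cite[\S 7]{BP}).
\end{defn}

Let $\Der(X_{q};\K)$ be the kernel of $\delta:C^{1q}(NX)\to C^{2q}(NX)$. It
consists of the functions $c$ on the arrows of $X_{q}$ with $c(x)\in K_{x}$
and $c(xy)=c(x)y+xc(y)$. As $q$ varies, these groups form a cosimplicial
abelian group $\Der(X;\K)$.

\begin{lemma}\label{lder}
For all $m\geq 0$ we have $H^{m}_{\SO}(\D;\K)\cong H^{m}\Der(X;\K)$,
naturally.
\end{lemma}

\begin{proof}
A map $X(a,b)\to E(a,b)$ over $\D(a,b)$ is a normalized $m$-cocycle on
$X(a,b)$, and a family of such maps preserves composition exactly when the
cocycles form a derivation of $X_{m}$. So the maps $X\to E$ over $\D$ are
the normalized $m$-cocycles of $\Der(X;\K)$.

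Define $E'$ in the same way as $E$, using triples $(x,z,c)$ where $c$ is
any normalized $(m-1)$-cochain. Consider the factorization of the diagonal
\[
E\to E'\to E\times_{\D}E,\qquad(x,z)\mapsto(x,z,0),\qquad
(x,z,c)\mapsto(x,z,z+\delta c).
\]
Over any simplex of $\D(a,b)$ the coefficients are isomorphic to a constant
group $A$. The normalized $(m-1)$-cochains on the standard simplices with
values in $A$ form a contractible simplicial group, and $\delta$ is a
fibration from it to $K(A,m)$ (see \cite[\S 23]{M}; for $m=0$ this is
trivial). Hence the projection $E'\to E$ is a trivial fibration and
$E'\to E\times_{\D}E$ is a fibration, so $E'$ is a path object for $E$ over
$\D$. Two cocycles are therefore homotopic exactly when they differ by the
coboundary of a normalized derivation.
\end{proof}

The next fact is due to Baues and Wirsching \cite[\S 6]{BW}.

\begin{lemma}\label{lfree}
Each row $C^{\ast q}(NX)$ has zero cohomology in degrees $p\geq 2$.
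\end{lemma}

\begin{proof}
Let $c$ be a normalized $p$-cocycle, and let $e$ range over the free
generators of $X_{q}$. Define a $(p-1)$-cochain $b$ by induction on the
length of its first argument:
\[
b(\Id,x_{3},\dots,x_{p}):=0,\qquad
b(ex_{2},x_{3},\dots,x_{p}):=e\,b(x_{2},\dots,x_{p})-c(e,x_{2},\dots,x_{p}).
\]
Taking $x_{2}=\Id$ gives $b(e,\dots)=0$. By \eqref{eqcob}, the cocycle
$c':=c-\delta b$ then vanishes whenever its first argument is an identity
or a generator. The equation $(\delta c')(e,x_{1},\dots,x_{p})=0$ now reads
$c'(ex_{1},x_{2},\dots,x_{p})=e\,c'(x_{1},\dots,x_{p})$, so $c'=0$ by
induction.
\end{proof}

\begin{thm}\label{tcoh}
For every track category $\D$ and every natural system $\K$ on $\D$, there
are natural isomorphisms $H^{n}_{\BW}(\D;\K)\cong H^{n-1}_{\SO}(\D;\K)$ for
$n\geq 2$, and a natural exact sequence
\[
0\to H^{0}_{\BW}(\D;\K)\to\prod_{a\in\OO}K_{\Id_{a}}\to
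H^{0}_{\SO}(\D;\K)\to H^{1}_{\BW}(\D;\K)\to 0 .
\]
\end{thm}

\begin{proof}
Let $T:=\Tot C^{\ast\ast}(NX)$, and let $T'\subset T$ be the subcomplex
formed by the columns $p\geq 1$. By Proposition \ref{pbar},
$H^{n}T\cong H^{n}_{\BW}(\D;\K)$. By Lemma \ref{lfree}, the only cohomology
of the $q$-th row of $T'$ is $\Der(X_{q};\K)$, at $p=1$. So
$H^{0}T'=0$, and $H^{n}T'\cong H^{n-1}_{\SO}(\D;\K)$ for $n\geq 1$ by Lemma
\ref{lder}. Finally, $T/T'$ is the cochain complex of the discrete
simplicial set $\OO$, whose cohomology is $\prod_{a}K_{\Id_{a}}$,
concentrated in degree $0$. Both claims now follow from the long exact
sequence of $T'\subset T$.
\end{proof}

\begin{example}
There is no such isomorphism for $n=1$ in general. Let $\D$ have two
objects, one non-identity map between them, and only identity tracks, and
let $\K$ be constant with value $\mathbb{Z}$. Then $\N\D=\Delta^{1}$, so
$H^{0}_{\BW}=\mathbb{Z}$ and $H^{1}_{\BW}=0$. The exact sequence gives
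$H^{0}_{\SO}=\mathbb{Z}$.
\end{example}

\begin{remark}
In \cite[Corollary 8.3]{BP}, the classification of two-track extensions of
$\D$ by $\K$ in terms of $H^{4}_{\BW}(\D;\K)$ is deduced directly from
Corollary \ref{cmain}, the case $n=4$ of Theorem \ref{tcoh}, and the
$k$-invariants of \cite{DKS}. That deduction is not affected by the
correction for $n=1$. We do not treat the explicit cocycle for the
$k$-invariant discussed in \cite[Theorem 8.10]{BP}.
\end{remark}

\end{document}
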